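\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defin}[prop]{Definition}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\hh}{\widehat{h}}

\begin{document}

\title{Regulators of elliptic curves in all ranks and all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We prove that the regulator of an elliptic curve of rank $r$ over a number field is at least $\pi^r$, divided by an explicit polynomial in the rank, the degree of the field and the height of the curve. This is an elliptic counterpart of Zimmert's theorem on units. It leads to unconditional Northcott properties for the regulator with no upper bound on the rank. For curves with non-integral $j$-invariant or with complex multiplication, no upper bound on the degree of the field is needed either. In dimension one, the rank hypothesis in Pazuki's conditional finiteness theorem is removed.

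\begin{center}---------\end{center}

\begin{center}\textbf{R\'egulateurs des courbes elliptiques en tout rang et en tout degr\'e.}\end{center}

\noindent\textbf{R\'esum\'e.}
Le r\'egulateur d'une courbe elliptique de rang $r$ sur un corps de nombres vaut au moins $\pi^r$, divis\'e par un polyn\^ome explicite en le rang, le degr\'e et la hauteur. Il en r\'esulte des propri\'et\'es de Northcott inconditionnelles sans majoration du rang, et m\^eme sans majoration du degr\'e lorsque l'invariant $j$ n'est pas entier ou que la courbe est \`a multiplication complexe.

\begin{center}---------\end{center}

\section{Introduction}

Let $E$ be an elliptic curve with invariant $j$ over a number field $K\subset\Qbar$ of degree $d$. For a place $v$ of $K$, we write $|.|_v$ for the absolute value extending the usual or the $p$-adic one on $\Q$, and $d_v$ for the local degree. With $h$ the absolute logarithmic Weil height, we measure the size of $E/K$ by
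$$H=d\,(h(j)+8).$$
Up to absolute constants, this is $d\max\{1,h_F\}$, where $h_F$ is the stable Faltings height. Throughout, $\Lambda$ is a subgroup of $E(K)$ of rank $r\geq1$ and $T$ is its torsion subgroup. Its regulator $\Reg(\Lambda/K)$ is normalized as in the conjecture of Birch and Swinnerton-Dyer (Definition \ref{defreg}). The main case is $\Lambda=E(K)$.

Apart from CM fields, only finitely many number fields have regulator below a given bound. Two inequalities are responsible for this. Remak's \cite{Rem52} controls the discriminant when the degree is fixed. Zimmert's \cite{Zim81} shows that the regulator grows exponentially with the rank of the unit group. Pazuki asked for the same finiteness for Mordell-Weil groups. He obtained it in Theorems 1.4 and 1.5 of \cite{Paz15}, for abelian varieties over a fixed field, under conjectures of Lang-Silverman type and \emph{for bounded rank}. A version for elliptic curves without the bound on the rank had been stated in \cite{Paz14}, but its proof was withdrawn in \cite{Paz16}. What was missing is an analogue of Zimmert's inequality, and our first result provides one.

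\begin{thm}\label{zimmert}
For every number field $K$, every elliptic curve $E/K$ and every subgroup $\Lambda\subset E(K)$ of rank $r\geq1$,
$$\frac{\Reg(\Lambda/K)}{|T|^2}\geq\frac{\pi^r}{4\cdot10^7\,r\,(r+H\log H)^2}.$$
\end{thm}

There is no hypothesis on the reduction of $E$, and the discriminant of $K$ does not appear. The usual lower bounds come from Minkowski's theorem, or from counting points in one small ball, and they lose a factor of the shape $r^{-r}$. Even Lang's height conjecture only gives $(cH/r)^r$, with a small constant $c$ depending on $K$, while descent allows $r$ to be as large as a multiple of $H$. For this reason Remark 4.4 of \cite{Paz15} suggests looking for a better upper bound on the rank. We do not need one. What matters for the applications is that the base $\pi$ is larger than $1$.

Bad reduction gives a further gain, which is a power of the height. Put
$$D=\sum_{v\nmid\infty}d_v\log^+|j|_v,\qquad \mu=\max_{v\mid\infty}\log^+|j|_v,\qquad Q=\max\{1,D^{1/3},\mu\}.$$
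Thus $D$ is the logarithm of the norm of the denominator of $j$ in $K$.

\begin{thm}\label{master}
For every integer $m\geq1$ there is an effective constant $c(m)>0$, depending only on $m$, such that for all $K$, $E$ and $\Lambda$ with $r\geq m$,
$$\frac{\Reg(\Lambda/K)}{|T|^2}\geq c(m)\,3^r\,\frac{Q^{m+2}}{(H\log H)^2}.$$
\end{thm}

The closest earlier result is due to Autissier, Hindry and Pazuki \cite{AHP21}. For $\Lambda=E(K)$, they bound the left side from below by $c(d,r)\,H^{(r-4)/3}(\log H)^{(2r+2)/3}$. This gives a Northcott property when the degree is fixed and the rank is a fixed integer $r\geq4$. In Theorem \ref{master} the constant depends neither on the degree nor on the rank, so both may now vary. In the next statement, we identify $(E,\Lambda)$ with $(E',\Lambda')$ if a $\Qbar$-isomorphism $E\to E'$ maps $\Lambda$ onto $\Lambda'$.

\begin{thm}\label{northcott}
Let $R$ and $d_0$ be real numbers and let $j_0\in\Qbar$. In each of the following cases, only finitely many pairs $(E,\Lambda)$ satisfy $\Reg(\Lambda/K)\leq R$ for some number field $K$.
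\begin{enumerate}
\item[(a)] $d\leq d_0$ and $r\geq4$.
\item[(b)] $j=j_0$ is not an algebraic integer, and $r\geq5$.
\item[(c)] $j=j_0$ is the invariant of a curve with complex multiplication, and $r\geq3$.
\item[(d)] $j$ is any algebraic number of degree at most $d_0$ that is not an algebraic integer, and $r\geq7$.
\end{enumerate}
\end{thm}

The theorem is unconditional, and the rank is never bounded from above. In (b), (c) and (d) the field $K$ runs over \emph{all} number fields, as in the theorem of Remak and Zimmert. In (d) the curve, the degree and the rank vary simultaneously. For example, let $E/\Q$ have $j\notin\Z$. Then only finitely many number fields $K$ are generated by the coordinates of the points of $E(K)$ and have a group $E(K)$ of rank at least $5$ and regulator at most $R$. To our knowledge, no such finiteness was known in unbounded degree.

Over a fixed field, a conjecture is now needed only for the ranks $1$, $2$ and $3$. Recall that Lang's height conjecture for $K$, the case of dimension one of the Lang-Silverman conjecture, implies $\hh(P)\geq c(K)\max\{1,h(j)\}$ for all $E/K$ and all non-torsion $P\in E(K)$.

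\begin{cor}\label{lang}
Assume Lang's height conjecture for $K$. For every $R$, only finitely many $K$-isomorphism classes of elliptic curves $E/K$ have positive rank and satisfy $\Reg(E(K)/K)\leq R$.
\end{cor}

Lang's conjecture follows from Szpiro's by Hindry and Silverman \cite{HiSi88}. In higher dimension, see Looper and Yap \cite{LoYa26} over function fields and Gao and Gu \cite{GaGu26} under a generalized Szpiro conjecture. According to \S1.4 of \cite{Tur26}, Alp\"oge has recently announced a proof of Vojta's conjecture. This would make Corollary \ref{lang} unconditional. We make no use of it.

Theorem \ref{zimmert} comes from a count of points that is valid for balls of every radius. Let $\|.\|$ be the Euclidean norm on $E(K)\otimes\R$ given by $\|P\|^2=2d\,\hh(P)$.

\begin{thm}\label{count}
For every $B\geq0$ and every $x\in E(K)\otimes\R$,
$$\#\{P\in E(K)\ :\ \|P-x\|^2\leq B\}\leq3000\,(B+H\log H)\,e^B.$$
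\end{thm}

For bounded $B$, estimates of this shape go back to Masser \cite{Mas89} and David \cite{Dav97}. For $K=\Q$ and $B$ large compared with $H$, the exponent is the one given by Heath-Brown's determinant method \cite{HB02}. We need both features at once: exactly this exponent, and a loss that is only polynomial in $H$. The multiplicative model for Theorem \ref{count} is due to Loher and Masser \cite{LoMa04}, who also use such a count to bound products of heights from below.

Our tools are classical. Averaging local heights over a finite set is the method of Hindry and Silverman \cite{HiSi88}, and the archimedean estimate is a form of an inequality of Elkies. Helfgott and Venkatesh \cite{HeVe06} combined the repulsion between nearby points with the geometry of the Mordell-Weil lattice. The alternative that produces the exponent $1/3$, and its use for regulators, are taken from \cite{AHP21}.

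The results have definite limits. We only treat dimension one, so the rank hypothesis of \cite{Paz15} remains for abelian varieties of higher dimension. We prove nothing new about the Lang-Silverman conjecture itself. Section \ref{conclusion} lists the other cases that are left open.

Section \ref{defs} recalls regulators and local heights. Section \ref{local} contains the local estimates. Theorems \ref{count} and \ref{zimmert} are proved in section \ref{expo}, and Theorem \ref{master} in section \ref{strong}. Section \ref{finite} deduces Theorem \ref{northcott} and Corollary \ref{lang}. Section \ref{conclusion} returns to the comparison with number fields.

\section{Definitions}\label{defs}

\subsection{Regulators}

The N\'eron-Tate height is $\hh(P)=\frac12\lim_n4^{-n}h(x(2^nP))$. Let $\langle.,.\rangle$ be the scalar product on $E(K)\otimes\R$ with $\langle P,P\rangle=\|P\|^2=2d\,\hh(P)$.

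\begin{defin}\label{defreg}
If $P_1,\dots,P_r$ is a basis of $\Lambda/T$, then $\Reg(\Lambda/K)=\det(\langle P_i,P_k\rangle)_{1\leq i,k\leq r}$.
\end{defin}

This is the regulator attached to the Poincar\'e bundle, with heights taken relative to $K$, as they are for the regulator of units. Since $r$ is unbounded, the normalization matters: see Remark \ref{normal}.

We say that a subset $S$ of $E(K)$ \emph{has size $B$} if there is $x\in E(K)\otimes\R$ with $\|P-x\|^2\leq B$ for all $P\in S$. Such a set is finite by the Mordell-Weil theorem. Let $V_r=\pi^{r/2}/\Gamma(r/2+1)$ be the volume of the unit ball of $\R^r$.

\begin{lem}[Blichfeldt]\label{blich}
Let $B>0$. If every subset of $E(K)$ of size $B$ has at most $M$ elements, then
$$\frac{\Reg(\Lambda/K)}{|T|^2}\geq\frac{V_r^2B^r}{M^2}.$$
\end{lem}

\begin{proof}
Let $x$ run over a fundamental domain of $\Lambda/T$ in $\Lambda\otimes\R$. The average number of $P\in\Lambda$ with $\|P-x\|^2\leq B$ is $|T|\,V_rB^{r/2}\Reg(\Lambda/K)^{-1/2}$, and this is at most $M$.
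\end{proof}

\subsection{Local heights}

Let $\lambda_v$ be the N\'eron local height at $v$, normalized as in Chapter VI of \cite{Sil94}. It is even, it does not depend on a Weierstrass equation, and it is unchanged by extension of the base field. By Theorem VI.2.1 of \cite{Sil94}, every non-zero $P\in E(K)$ satisfies
\begin{equation}\label{decomp}
\sum_vd_v\lambda_v(P)=\tfrac12\|P\|^2.
\end{equation}
Put $B_2(t)=t^2-t+\frac16$, and let $\mathbf B_2$ be the $1$-periodic function that agrees with $B_2$ on $[0,1]$. Note that $\mathbf B_2(t)\geq1/36$ for $|t|\leq1/6$. To each place we attach a number $a_v\geq0$ and, when $a_v>0$, a homomorphism $t_v:E(K)\to\R/\Z$.

\emph{Let $v$ be archimedean.} Write $E(\C)\simeq\C/(\Z+\tau\Z)$ with $\tau$ in the standard fundamental domain. Put $y=\Ima\tau\geq\sqrt3/2$ and $q=e^{2\pi i\tau}$, so that $|q|<0.00434$. Non-zero periods have modulus at least $1$. We set $a_v=2\pi y$ and $t_v(z)=\Ima z/y$. With $u=e^{2\pi iz}$, Theorem VI.3.4 of \cite{Sil94} reads
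\begin{equation}\label{arch}
\lambda_v(z)=\frac{a_v}2B_2\Big(\frac{\Ima z}y\Big)-\log|1-u|-\theta(z),\qquad\theta(z)=\sum_{n\geq1}\log|(1-q^nu)(1-q^n/u)|.
\end{equation}
Since $|1-u|=e^{-\pi\Ima z}|2\sin\pi z|$, this can also be written
\begin{equation}\label{arch2}
\lambda_v(z)=\frac{a_v}{12}+\frac{\pi(\Ima z)^2}y-\log|2\sin\pi z|-\theta(z).
\end{equation}
Lemma 1 of \cite{BMZ13} states that $\big||j|_v-e^{2\pi y}\big|\leq2079$. Hence
\begin{equation}\label{jtau}
\log^+|j|_v-3\leq a_v\leq\log^+|j|_v+8.
\end{equation}

\emph{Let $v$ be finite}, with prime ideal $\mathfrak p_v$. We set $a_v=\log^+|j|_v$ and $n_v=\max\{0,-\ord_vj\}$, so that $d_va_v=n_v\log\mathcal N\mathfrak p_v$. If $a_v=0$, the reduction is potentially good and $\lambda_v\geq0$ by Theorem VI.4.1 of \cite{Sil94}. If $a_v>0$, then $E$ becomes a Tate curve $\mathbb G_m/q^{\Z}$ over an extension of $K_v$ of degree at most $2$, with $\ord_vq=n_v$. For a point with parameter $u$ we set $t_v=\ord_v(u)/n_v$. Then $t_v$ takes values in $\frac1{2n_v}\Z/\Z$, and Theorem VI.4.2 of \cite{Sil94} gives
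\begin{equation}\label{tate}
\lambda_v(P)\geq\frac{a_v}2\,\mathbf B_2(t_v(P))\qquad(P\neq0).
\end{equation}

By \eqref{jtau} and the definition of $H$, we have
\begin{equation}\label{sizes}
\sum_vd_va_v\leq H,\qquad 8\leq8d\leq H.
\end{equation}

\begin{defin}
The \emph{energy} at $v$ of a set $S\subset E(K)$ with $N\geq1$ elements is
$$I_v(S)=\frac1{N^2}\sum_{\substack{P,P'\in S\\P\neq P'}}\lambda_v(P-P').$$
\end{defin}

\begin{lem}\label{global}
If $S$ is non-empty and has size $B$, then $\sum_vd_vI_v(S)\leq B$.
\end{lem}

\begin{proof}
By \eqref{decomp}, the sum equals $\frac1{2N^2}\sum_{P,P'}\|P-P'\|^2$. For every $x$, this is at most $\frac1N\sum_P\|P-x\|^2$.
\end{proof}

\section{Lower bounds for local heights}\label{local}

At each place we show that the energy of a large set is almost non-negative. We also show that it becomes large when the points are close to one another.

\subsection{Archimedean places}

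In this paragraph $v$ is archimedean.

\begin{lem}\label{pointwise}
Let $P\in E(\C)$ be non-zero.
\begin{enumerate}
\item If $t_v(P)\in[-\frac16,\frac16]$, then $\lambda_v(P)\geq a_v/72-1$.
\item If $P$ is represented by $z$ with $|z|\leq\frac14$, then $\lambda_v(P)\geq a_v/12-\log(8|z|)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases we use $\theta(z)\leq(|u|+|u|^{-1})|q|/(1-|q|)$.

(1) As $\lambda_v$ is even, we may assume $0\leq\Ima z\leq y/6$. Then $|q|^{1/6}\leq|u|\leq1$, so $|1-u|\leq2$ and $\theta(z)<0.02$. Now apply \eqref{arch}.

(2) We have $|u|+|u|^{-1}\leq2\cosh(\pi/2)$, so $\theta(z)<0.03$. Moreover $|2\sin\pi z|\leq2\sinh(\pi|z|)\leq7|z|$. Now apply \eqref{arch2}.
\end{proof}

The next lemma is a form of Elkies' inequality (see \cite{Lan88}, Chapter VI, \S5). We prove it in order to have explicit constants.

\begin{lem}\label{elkies}
For every set $S$ of $N\geq1$ points,
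$$I_v(S)\geq-\frac{a_v}{12N}-\frac{\log N}{2N}.$$
\end{lem}

\begin{proof}
We may assume $N\geq2$. By \eqref{arch}, the function $\lambda_v$ has mean zero on the torus and satisfies $\Delta\lambda_v=2\pi(1/y-\delta_0)$. So its Fourier coefficients are non-negative.

Put $\rho=1/(2\sqrt N)$, let $\nu$ be the uniform probability measure on the circle $|z|=\rho$, and let $f=\lambda_v*\nu*\nu$. This function is continuous and has non-negative Fourier coefficients. Hence $\sum_{P,P'\in S}f(P-P')\geq0$. The function $\lambda_v(z)-\pi|z|^2/(2y)$ is superharmonic on $\C$, and two applications of the mean value inequality give $f\leq\lambda_v+\pi\rho^2/y$. Therefore
$$N^2I_v(S)\geq-Nf(0)-N(N-1)\frac{\pi\rho^2}y.$$

On the disc $|z|<1$, which contains the support of $\nu*\nu$, we have
$$\lambda_v(z)=-\log|z|+\frac{\pi|z|^2}{2y}+\phi(z)$$
with $\phi$ harmonic. By \eqref{arch2}, $\phi(0)=a_v/12-\log2\pi-\theta(0)\leq a_v/12-1.8$. Integration against $\nu*\nu$ gives $f(0)=-\log\rho+\pi\rho^2/y+\phi(0)$. It follows that
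$$N\,I_v(S)\geq-\frac12\log N-\log2-\frac\pi{4y}-\frac{a_v}{12}+1.8.$$
This proves the lemma, since $\log2+\pi/(4y)<1.61$.
\end{proof}

The following lemma says that a gain of $X$ in energy costs a factor $e^X$ in the number of points. This rate is the same at real and at complex places, and it does not deteriorate when $y$ is large. It determines the base $\pi$ in Theorem \ref{zimmert}.

\begin{lem}\label{pigeon}
Let $X\geq0$. Every finite set $S\subset E(K)$ has a subset $S'$ with $|S'|\geq|S|e^{-X}/768$ such that $d_v\lambda_v(P-P')\geq X$ for all distinct $P,P'\in S'$.
\end{lem}

\begin{proof}
Suppose first that $y\geq12(X+1)$. Some arc of $\R/\Z$ of length $1/6$ contains $t_v(P)$ for at least $|S|/6$ points $P\in S$. For two of these points, Lemma \ref{pointwise} (1) gives $\lambda_v(P-P')\geq\pi y/36-1\geq X$.

Suppose now that $y<12(X+1)$, so that $y<12e^X$. Define $\rho>0$ by $\rho^{d_v}=ye^{-X}/768$. Then $\rho^{d_v}<1/64$, hence $\rho<1/8$. Let $U$ be the set of points of $E(K_v)$ that are represented by some $z$ with $|z|\leq\rho$. We claim that $U$ has normalized Haar measure at least $\rho^{d_v}/y$ in $E(K_v)$.

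If $v$ is complex, the measure is $\pi\rho^2/y$. If $v$ is real, complex conjugation acts on $\C$ as a reflection preserving the period lattice. Let $\alpha\geq1$ and $\beta\geq1$ be the lengths of the shortest periods on its axis and on the perpendicular line. Either $\alpha\beta=y$ and $E(\R)$ has two components, or $\alpha\beta=2y$ and $E(\R)$ is connected. Each component has length $\alpha$. So $E(\R)$ has length at most $2y$, while $U$ has length at least $2\rho$. This proves the claim.

By averaging, some translate of $U$ contains at least $|S|\rho^{d_v}/y=|S|e^{-X}/768$ points of $S$. The difference of two of them is represented by some $z$ with $|z|\leq2\rho<1/4$. Lemma \ref{pointwise} (2) gives
$$d_v\lambda_v(P-P')\geq\frac{\pi y}6-d_v\log(16\rho)\geq X+\Big(\frac{\pi y}6-\log y\Big)+\log\frac{768}{256}\geq X.\qedhere$$
\end{proof}

\subsection{Bad reduction places}

If $v$ is finite and $a_v=0$, then $I_v(S)\geq0$. The other finite places are covered by the following standard estimate (compare \cite{HiSi88}).

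\begin{lem}\label{bad}
Let $v$ be finite, with $a_v>0$.
\begin{enumerate}
\item If $P\neq0$ and $t_v(P)\in[-\frac16,\frac16]$, then $\lambda_v(P)\geq a_v/72$.
\item For every set $S$ of $N\geq1$ points of $E(K)$,
$$I_v(S)\geq\frac{a_v}{48n_v^2}-\frac{a_v}{12N}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{tate}. For part (2), the Fourier expansion of $\mathbf B_2$ gives
$$\sum_{P,P'\in S}\mathbf B_2(t_v(P-P'))=\frac1{2\pi^2}\sum_{k\neq0}\frac1{k^2}\Big|\sum_{P\in S}e^{2\pi ik\,t_v(P)}\Big|^2\geq\frac{N^2}{24n_v^2},$$
where we kept only the integers $k$ divisible by $2n_v$. The terms with $P=P'$ contribute $N/6$. We conclude by \eqref{tate}.
\end{proof}

We will always add up the negative terms of Lemmas \ref{elkies} and \ref{bad} in the same way. By \eqref{sizes},
\begin{equation}\label{loss}
\sum_vd_v\frac{a_v}{12N}+\sum_{v\mid\infty}d_v\frac{\log N}{2N}\leq\frac1N\Big(\frac H{12}+\frac H{16}\log N\Big).
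\end{equation}

\section{An exponential lower bound for the regulator}\label{expo}

\begin{proof}[Proof of Theorem \ref{count}]
Let $S$ be a non-empty set of size $B$. Choose an archimedean place $w$ and apply Lemma \ref{pigeon} at $w$ with $X=B+2$. We get a subset $S'$ with
$$N=|S'|\geq\frac{|S|\,e^{-B-2}}{768},\qquad d_wI_w(S')\geq(B+2)\Big(1-\frac1N\Big).$$
At the other places we use Lemmas \ref{elkies} and \ref{bad} (2). Then Lemma \ref{global} and \eqref{loss} give
$$B\geq(B+2)\Big(1-\frac1N\Big)-\frac1N\Big(\frac H{12}+\frac H{16}\log N\Big),$$
that is,
$$2N\leq B+2+\frac H{12}+\frac H{16}\log N.$$
We insert $\log N\leq\log H+N/H-1$ and use $H\geq8$ to obtain
$$\frac{31}{16}N\leq B+2+\frac H{48}+\frac H{16}\log H\leq B+H\log H.$$
The theorem follows, because $768\,e^2\cdot16/31<3000$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zimmert}]
We apply Lemma \ref{blich} and Theorem \ref{count} with $B=r/2$, the value that maximizes $B^re^{-2B}$. This gives
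$$\frac{\Reg(\Lambda/K)}{|T|^2}\geq\frac{V_r^2\,(r/2)^re^{-r}}{9\cdot10^6\,(r+H\log H)^2}.$$
By Stirling's inequality, $\Gamma(r/2+1)^2\leq\pi r\,e^{1/3}(r/2)^re^{-r}$. So the numerator is at least $\pi^r/(\pi e^{1/3}r)$. Finally $9\pi e^{1/3}<40$.
\end{proof}

\section{A stronger lower bound from bad reduction}\label{strong}

Theorem \ref{zimmert} is effective in controlling the regulator when $r$ is large compared with $\log H$. For smaller ranks we use the places where $a_v$ is positive. Put $\varepsilon_v=1$ if $v$ is archimedean and $\varepsilon_v=0$ otherwise.

\begin{defin}
Let $\Sigma$ be a finite set of places $v$ with $a_v>0$. Its \emph{gain} is
$$G(\Sigma)=\sum_{v\in\Sigma}d_v\Big(\frac{a_v}{72}-\varepsilon_v\Big)+\sum_{\substack{v\notin\Sigma,\ v\nmid\infty\\a_v>0}}\frac{d_va_v}{48n_v^2}.$$
\end{defin}

\begin{prop}\label{gain}
If $1\leq G\leq G(\Sigma)$, then
$$\frac{\Reg(\Lambda/K)}{|T|^2}\geq36^{-|\Sigma|}\Big(\frac{2G}r\Big)^r\frac{9G^2}{(H\log H)^2}.$$
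\end{prop}

\begin{proof}
Let $S$ be a non-empty set of size $G/2$. Cut $\R/\Z$ into six arcs of length $1/6$. There is a subset $S'$ with $N=|S'|\geq6^{-|\Sigma|}|S|$ such that $t_v(S')$ lies in a single arc for each $v\in\Sigma$. For $v\in\Sigma$, Lemmas \ref{pointwise} (1) and \ref{bad} (1) give
$$I_v(S')\geq\Big(1-\frac1N\Big)\Big(\frac{a_v}{72}-\varepsilon_v\Big)\geq\frac{a_v}{72}-\varepsilon_v-\frac{a_v}{12N}.$$
For $v\notin\Sigma$ we use Lemmas \ref{elkies} and \ref{bad} (2). By Lemma \ref{global} and \eqref{loss},
$$\frac G2\geq G-\frac1N\Big(\frac H{12}+\frac H{16}\log N\Big),\qquad\text{so that}\qquad NG\leq\frac H6+\frac H8\log N.$$
Since $G\geq1$ and $\frac16+\frac18\log N<\sqrt N$, we get $N\leq H^2$. As $\log H\geq2$, it follows that $NG\leq\frac13H\log H$. Hence
$$|S|\leq6^{|\Sigma|}\,\frac{H\log H}{3G}.$$
The unit ball contains a cube of side $2/\sqrt r$, so $V_r^2\geq(4/r)^r$. We conclude by Lemma \ref{blich} with $B=G/2$.
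\end{proof}

\begin{lem}\label{choice}
Let $k$ be an integer with $1\leq k\leq D$. There is a set $\Sigma$ of at most $k$ finite places with $G(\Sigma)\geq\frac k{100}(D/k)^{1/3}$.
\end{lem}

\begin{proof}
Put $M=(D/k)^{1/3}\geq1$, and let $\Sigma_0$ be the set of finite places with $d_va_v\geq M$. If $|\Sigma_0|\geq k$, we take for $\Sigma$ any $k$ of these places, and $G(\Sigma)\geq kM/72$.

Otherwise we take $\Sigma=\Sigma_0$. A finite place outside $\Sigma$ has $n_v\leq d_va_v/\log2<M/\log2$, and $48/(\log2)^2<100$. So every finite place, in $\Sigma$ or not, contributes at least $d_va_v/(100M^2)$ to $G(\Sigma)$. The total is at least $D/(100M^2)=kM/100$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{master}]
Put
$$Z=\frac{\Reg(\Lambda/K)}{|T|^2}\cdot\frac{(H\log H)^2}{3^r}.$$
We must show that $Z\geq c(m)Q^{m+2}$.

\emph{Case 1: $r>Q/410$.} We have $r+H\log H\leq2rH\log H$ and $\log(\pi/3)>1/25$. So Theorem \ref{zimmert} gives
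$$Z\geq\frac{(\pi/3)^r}{16\cdot10^7\,r^3}\geq c_1e^{r/25}\geq c_1e^{Q/10250},$$
with an absolute constant $c_1>0$. This is at least $c(m)Q^{m+2}$ for a suitable $c(m)>0$.

\emph{Case 2: $m\leq r\leq Q/410$.} In particular $Q\geq410$. We first find a set $\Sigma$ with $|\Sigma|\leq1$ and $G(\Sigma)\geq Q/100$. If $Q=D^{1/3}$, we use Lemma \ref{choice} with $k=1$. If $Q=\mu$, we take an archimedean place $v$ with $\log^+|j|_v=Q$. Then \eqref{jtau} gives $G(\{v\})\geq(Q-3)/72-1\geq Q/100$.

Proposition \ref{gain} with $G=Q/100$ now yields
$$Z\geq\frac{Q^2}{4\cdot10^4}\Big(\frac Q{150\,r}\Big)^r.$$
The function $s\mapsto(Q/(150s))^s$ is increasing for $0<s\leq Q/(150e)$, and $150e<410$. Hence $Z\geq Q^{m+2}/(4\cdot10^4\,(150m)^m)$.
\end{proof}

\begin{rem}
If $D\geq10^6r$, we may apply Lemma \ref{choice} with $k=r$. Proposition \ref{gain} then gives
$$\frac{\Reg(\Lambda/K)}{|T|^2}\geq\Big(\frac D{6\cdot10^9\,r}\Big)^{r/3}\frac1{(H\log H)^2}.$$
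This is an unconditional substitute for the bound $(cH/r)^r$ that Lang's conjecture gives over a fixed field.
\end{rem}

\section{The Northcott property}\label{finite}

We use Minkowski's second theorem in the following form. If $P_1,\dots,P_r$ realize the successive minima of $\Lambda/T$, then
\begin{equation}\label{mink}
\|P_1\|^2\cdots\|P_r\|^2\leq r^r\Reg(\Lambda/K).
\end{equation}
Moreover, $\Lambda/T$ has a basis whose elements have norm at most $r\|P_r\|$.

\begin{lem}\label{bounded}
Only finitely many pairs $(E,\Lambda)$ occur when $H$, $r$ and $\Reg(\Lambda/K)$ are bounded from above.
\end{lem}

\begin{proof}
Both $d$ and $h(j)$ are bounded, so $j$ lies in a finite set. Fix $j$, and fix a curve $E_0$ over $\Q(j)$ with this invariant. The curves $E$ and $E_0$ become isomorphic over an extension of $K$ of degree at most $6$. So we may view $\Lambda$ as a group of points of $E_0$ of bounded degree.

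By Northcott's theorem, only finitely many points of $E_0$ have bounded degree and bounded height. In particular $\|P_1\|$ is bounded from below. By \eqref{mink}, $\|P_r\|$ is then bounded from above. Thus $\Lambda$ is generated by points of bounded height, including its torsion points, and these lie in a fixed finite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{northcott}]
Assume $\Reg(\Lambda/K)\leq R$. It suffices to bound $H$. Indeed, Theorem \ref{zimmert} then bounds $r$, and Lemma \ref{bounded} applies. The symbol $\gg$ involves positive constants depending only on $d_0$ and $j_0$. Note that
\begin{equation}\label{HQ}
H\leq D+d(\mu+8)\leq Q^3+9dQ.
\end{equation}
If $j$ is not an algebraic integer and has degree $\delta$, the denominator of $j$ in $\Q(j)$ has norm at least $2$. In that case
\begin{equation}\label{dQ}
Q^3\geq D\geq\frac d\delta\log2.
\end{equation}

\emph{Case} (a) \emph{with $r\geq5$, and case} (b). We have $Q^3\gg H$. This follows from \eqref{HQ} in case (a), and from \eqref{dQ} and $H=d(h(j_0)+8)$ in case (b). Theorem \ref{master} with $m=5$ gives
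$$\Reg(\Lambda/K)\gg3^r\,\frac{H^{1/3}}{(\log H)^2},$$
so $H$ is bounded.

\emph{Case} (d). By \eqref{HQ} and \eqref{dQ}, $Q^4\gg H$. Theorem \ref{master} with $m=7$ gives
$$\Reg(\Lambda/K)\gg3^r\,\frac{H^{1/4}}{(\log H)^2},$$
so $H$ is bounded.

\emph{Case} (a) \emph{with $r=4$.} This case is essentially in \cite{AHP21}, and we recall the argument. We may assume that $H$ is large. If $D\leq H/2$, then $Q\geq\mu\gg H$ by \eqref{HQ}, and Theorem \ref{master} with $m=4$ bounds $H$.

Suppose that $D>H/2$, and put $M=(D\log^2D)^{1/3}$. If some finite place has $d_va_v\geq M$, then $G(\{v\})\geq M/72$. Otherwise, the at most $d_0\sqrt D$ primes of norm at most $\sqrt D$ contribute at most $d_0M\sqrt D\leq D/2$ to $D$. The other primes have $n_v\leq2M/\log D$. Hence
$$G(\emptyset)\geq\frac D2\cdot\frac{\log^2D}{192M^2}=\frac M{384}.$$
In both situations Proposition \ref{gain} gives $\Reg(\Lambda/K)\gg M^6/(H\log H)^2\gg(\log H)^2$, so $H$ is bounded.

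\emph{Case} (c). We use the theorem of David and Hindry \cite{DaHi00}. Let $A$ be a polarized abelian variety of dimension $g$ with complex multiplication, and let $\epsilon>0$. Then there is $c(A,\epsilon)>0$ such that every point of degree $n$ that has infinite order modulo all proper abelian subvarieties of $A$ has N\'eron-Tate height at least $c(A,\epsilon)\,n^{-1/g-\epsilon}$.

As in Lemma \ref{bounded}, we view $\Lambda$ inside a fixed curve $E_0$, with points of degree at most $6d$. We take $\epsilon=1/10$, and $P_1,\dots,P_r$ as in \eqref{mink}. The theorem for $E_0$ gives $\|P_1\|^2\gg d^{-1/10}$. Two of the points $P_1,P_2,P_3$ are independent over $\End(E_0)$, because this ring has rank $2$. The theorem for $E_0^2$ then gives $\|P_3\|^2\gg d^{2/5}$. By \eqref{mink} and $r\geq3$, there is $c_2=c_2(j_0)>0$ such that
$$R\geq\Big(\frac{c_2}r\Big)^rd^{\,2r/5-1}\geq\Big(\frac{c_2\,d^{1/15}}r\Big)^r.$$
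Thus $c_2d^{1/15}\leq r\max\{1,R\}$. On the other hand, Theorem \ref{zimmert} gives $r\leq c_3\log(2d)$, with $c_3=c_3(j_0,R)$. So $d$ is bounded, and so is $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lang}]
For $1\leq r\leq3$, Lang's conjecture and \eqref{mink} bound $H$, and Lemma \ref{bounded} applies. For $r\geq4$ we use Theorem \ref{northcott} (a). So there are finitely many pairs $(E,E(K))$ up to $\Qbar$-isomorphism.

Let $\varphi:E\to E'$ be a $\Qbar$-isomorphism that maps $E(K)$ onto $E'(K)$, and let $P\in E(K)$ be non-torsion. For every $\sigma\in\mathrm{Gal}(\Qbar/K)$, the homomorphism $\varphi^\sigma-\varphi$ kills $P$, so it is zero. Hence $\varphi$ is defined over $K$.
\end{proof}

\section{Conclusion}\label{conclusion}

The results above add the following lines to the dictionary of \cite{Paz15}. Here $R_K$ is the regulator of the units of $K$ and $w_K$ is the number of roots of unity in $K$.

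\medskip
\begin{center}
\begin{tabular}{lcl}
Units of $K$ & & Points of $E(K)$\\[4pt]
$R_K/w_K$ & $\leftrightarrow$ & $\Reg(E(K)/K)^{1/2}/|E(K)_{\mathrm{tors}}|$\\
counting by height (Loher-Masser) & $\leftrightarrow$ & Theorem \ref{count}\\
growth with the rank (Zimmert) & $\leftrightarrow$ & Theorem \ref{zimmert}\\
growth with the discriminant (Remak) & $\leftrightarrow$ & Theorem \ref{master}\\
finiteness over all number fields & $\leftrightarrow$ & Theorem \ref{northcott} (b), (c), (d)
\end{tabular}
\end{center}
\medskip

\begin{rem}
Theorem \ref{northcott} (b), (c), (d) is false for subgroups of rank one. Let $P\in E(K)$ be non-torsion, choose $P_n$ with $nP_n=P$, and put $K_n=K(P_n)$. Then $[K_n:K]\leq n^2$, so $\Reg(\Z P_n/K_n)\leq\Reg(\Z P/K)$ for all $n$. We do not know what happens for ranks between $2$ and our thresholds. For a fixed curve with integral $j$-invariant and without complex multiplication, Theorem \ref{zimmert} only shows that a bounded regulator forces $r=O(\log2d)$.
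\end{rem}

\begin{rem}\label{normal}
The regulator attached to the principal polarization, with heights relative to $K$, is $2^{-r}\Reg(\Lambda/K)$. Since $3>2$, the proofs of Theorem \ref{northcott} and Corollary \ref{lang} apply to it as well. With absolute heights it becomes $(2d)^{-r}\Reg(\Lambda/K)$, and for that quantity our method removes the bound on the rank only when $K=\Q$.
\end{rem}

\begin{rem}
In higher dimension, the natural replacement for Lemma \ref{elkies} is an interpolation determinant. The points may then accumulate on subvarieties of small degree, which lowers the base of the exponential. We have not been able to keep this base above $1$ in all dimensions.
\end{rem}

\end{document}
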